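\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Binary Positive Charts of Toric Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Calvo Cortes and Telen showed that every smooth projective toric variety has a positive chart. We prove that the chart can always be chosen to be a binary geometry in the sense of He, Li, Raman and Zhang. Its ideal is generated by one equation $u_i+p_i(u)\prod_{j\nsim i}u_j=1$ per ray, and its nonnegative part lies in the unit cube. In each dimension $d\geq 3$ we give a flag fan for which the $p_i$ cannot all be monomials. Binary coordinates indexed by Cartier divisors exist on all projective toric varieties, however singular. We also prove the complete intersection conjecture of Calvo Cortes and Telen.
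\end{abstract}

\section{Introduction}

The five equations
\begin{equation}\label{eq:pentagon}
u_i+u_{i+2}u_{i+3}=1,\qquad i\in\Z/5\Z,
\end{equation}
define a surface in $\C^5$ whose nonnegative part is a curved pentagon. On this pentagon, $u_i$ takes values in $[0,1]$. It vanishes on the $i$-th edge and equals $1$ on the two edges disjoint from it. The surface is also an open subset of a toric surface, with the $u_i$ as Cox coordinates. We show that every smooth projective toric variety has Cox coordinates with these features.

Let $\Sigma$ be the normal fan of a $d$-dimensional lattice polytope, $d\geq1$, and let $X=X_\Sigma$. The primitive ray generators $\rho_1,\dots,\rho_n$ are the columns of a matrix $F$, and $D_1,\dots,D_n$ are the corresponding divisors. We identify each cone with the set of indices of its rays. We write $i\nsim j$ if $D_i\cap D_j=\emptyset$, and $u^{\hat\sigma}=\prod_{j\notin\sigma}u_j$. A simplicial fan is \emph{flag} if rays which pairwise span cones always span a cone.

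Let $\pi:\C^n\setminus Z(\Sigma)\to X$ be Cox's quotient map. Following \cite{CT}, a \emph{positive chart} of $X$ is an affine variety $U\subset\C^n\setminus Z(\Sigma)$ with three properties. First, $\pi$ maps $U$ isomorphically onto an affine open set $\cU\subset X$. Second, the coordinates of the inverse map $\varphi$ are quotients of coprime polynomials with nonnegative coefficients, and the Minkowski sum of the Newton polytopes of these polynomials has normal fan $\Sigma$. Third, $\pi$ maps $U_{\geq0}=U\cap\R^n_{\geq0}$ onto $X_{\geq0}$. The main theorem of \cite{CT} says that a positive chart exists when $\Sigma$ is smooth. We strengthen it as follows.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be the normal fan of a smooth lattice polytope. Then $X$ has a positive chart $U$ whose vanishing ideal in $\C[u_1,\dots,u_n]$ is generated by $n$ polynomials
\begin{equation}\label{eq:R}
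R_i\,=\,u_i+\sum_{\sigma\in\Sigma(d),\ i\in\sigma}p_{i,\sigma}(u)\,u^{\hat\sigma}-1,\qquad i=1,\dots,n,
\end{equation}
where each $p_{i,\sigma}\in\R[u]$ is strictly positive on $U_{\geq0}$. In particular:
\begin{enumerate}
\item $U$ is cut out, as a scheme, by equations
\begin{equation}\label{eq:gen}
u_i+p_i(u)\prod_{j\nsim i}u_j\,=\,1,\qquad i=1,\dots,n,
\end{equation}
where the polynomials $p_i$ are nonnegative on $U_{\geq0}$, and strictly positive there if $\Sigma$ is flag;
\item $U_{\geq0}\subset[0,1]^n$, and the locus $u_i=1$ in $U_{\geq0}$ is the union of the faces which are disjoint from the facet $u_i=0$.
\end{enumerate}
\end{theorem}

\begin{definition}
A positive chart is \emph{binary} if $u_j=0$ implies $u_i=1$ on it whenever $i\nsim j$.
\end{definition}

This is the notion of binary geometry used in \cite[Section 1.1]{HLRZ}, which is also the origin of equations of the form \eqref{eq:gen}. The charts constructed in \cite{CT} need not be binary.

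\begin{example}\label{ex:pentagon}
Take the pentagon with $F=\left(\begin{smallmatrix}1&0&-1&-1&0\\0&1&1&0&-1\end{smallmatrix}\right)$. For any $c>0$, the construction in \cite{CT} turns $1+t_1$, $1+t_2$ and $1+ct_2+t_1t_2$ into the positive chart
\[ u_1+u_3u_4\,=\,u_5+u_2u_3\,=\,u_4u_5+c\,u_2u_3u_4+u_1u_2\,=\,1. \]
For $c=1$ this is \eqref{eq:pentagon}. For $c=2$ it contains the point $(0,\frac12,2,\frac12,0)$. That chart is not binary, and its nonnegative part leaves the unit cube.
\end{example}

A stricter notion of binary geometry \cite{AHLT,Lam} asks for \emph{monomial $u$-equations}
\begin{equation}\label{eq:mon}
u_i+\prod_{j\nsim i}u_j^{c_{ij}}\,=\,1,\qquad c_{ij}\in\Z_{>0},\quad i=1,\dots,n,
\end{equation}
on a flag complex. One might hope to achieve this in Theorem \ref{thm:main} for all flag fans. That is impossible.

\begin{theorem}\label{thm:no}
For every $d\geq3$ there is a smooth projective flag fan $\Sigma$ in $\R^d$ such that no positive chart of $X_\Sigma$ satisfies equations of the form \eqref{eq:mon}.
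\end{theorem}

Singular toric varieties have no positive charts at all (Lemma \ref{lem:section}). However, smoothness is no longer needed if we index the coordinates by Cartier divisors. Let $\Lambda\subseteq\Z^n$ be the group of torus-invariant Cartier divisors $a=\sum a_iD_i$.

\begin{theorem}\label{thm:all}
Let $\Sigma$ be the normal fan of any $d$-dimensional lattice polytope. There are an affine open set $\cU\subset X$ containing $X_{\geq0}$ and a homomorphism $\Lambda\to\Q(t_1,\dots,t_d)^*$, $a\mapsto\varphi^a$, with the following properties.
\begin{enumerate}
\item We have $\varphi^{F^tm}=t^m$ for $m\in\Z^d$, and $\dv\varphi^a=a$ on $\cU$. The functions $\varphi^a$ with $a$ effective generate $\C[\cU]$.
\item Each $\varphi^a$ is a quotient of coprime polynomials with nonnegative coefficients. Each of these is a monomial or has a Newton polytope with normal fan $\Sigma$.
\item If $a$ is effective, then $\varphi^a=1$ on every orbit closure disjoint from the support of $a$, and $0\leq\varphi^a<1$ at all other points of $X_{\geq0}$.
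\end{enumerate}
\end{theorem}

\paragraph{Related work.}
Monomial $u$-equations are known for associahedra \cite{Brown}, generalized associahedra \cite{AHLT,AHLcluster}, pellytopes \cite{BTT} and their Catalan generalizations \cite{BG}. They also arise from del Pezzo surfaces \cite{Pezzo} and from algebras of finite representation type \cite{AFPST}. The result closest to Theorem \ref{thm:main} is due to He, Li, Raman and Zhang \cite{HLRZ}, who prove the binary property for the generalized permutohedra attached to building sets. These works use explicit formulas for special families, whereas our construction applies to every polytope. In exchange, our polynomials have large degree.

The problem of finding binary presentations for positive charts is raised in \cite[Section 4]{CT}. We solve it for the form \eqref{eq:gen}. We do not characterize the fans which admit the form \eqref{eq:mon}. Coordinates as in point 1 of Theorem \ref{thm:all} go back to \cite[Sections 9.5 and 10]{AHL}, and the choice of a lattice basis inside the nef cone comes from \cite{CT}. The new part of that theorem is point 3. Prescribing the face polynomials of a Laurent polynomial through Minkowski decompositions is an idea familiar from mirror symmetry \cite{ACGK}.

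\paragraph{Outline.}
Section \ref{sec:prelim} sets up notation, proves \cite[Conjecture 3.11]{CT} and introduces a local notion of positivity. Section \ref{sec:construct} proves Theorem \ref{thm:all} by induction over the faces of the polytope. Section \ref{sec:present} deduces Theorem \ref{thm:main}, and Section \ref{sec:monomial} proves Theorem \ref{thm:no}.

\section{Toric preliminaries}\label{sec:prelim}

Our reference for toric geometry is \cite{CLS}. The fan $\Sigma$ is not assumed to be smooth unless we say so. The letter $\sigma$ always denotes a maximal cone, and $X_\tau$ is the orbit closure of $\tau\in\Sigma$.

For $a\in\Lambda_\R$, define $v_\sigma(a)\in\R^d$ by $\langle\rho_i,v_\sigma(a)\rangle=-a_i$ for $i\in\sigma$. If $a$ is ample, these points are the vertices of $P_a=\{m:F^tm+a\geq0\}$. Let $\Lambda_\tau\subseteq\Lambda$ be the subgroup on which all $v_\sigma$ with $\sigma\supseteq\tau$ agree. It is the kernel of the restriction $\Lambda\to\Pic(X_\tau)$, so $\Lambda/\Lambda_\tau$ is free. If $a\in\Lambda$ is ample on $X_\tau$, then
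\[ P_a^\tau\,=\,{\rm conv}\{v_\sigma(a):\sigma\supseteq\tau\} \]
is a lattice polytope with faces $P_a^\nu$, $\nu\supseteq\tau$. Its cone of directions at the vertex $v_\sigma(a)$ is $\sigma^\vee\cap\tau^\perp$. Sums of divisors correspond to Minkowski sums.

We first recall the construction from \cite{AHL,CT}. Let $b_1,\dots,b_k\in\Lambda$ be nef divisors with ample sum, whose classes form a basis of $\Pic(X)$. Let $f_j=\sum c_{j,m}t^m$ be complex Laurent polynomials with Newton polytopes $P_{b_j}$, and put $f_j^h=\sum c_{j,m}u^{F^tm+b_j}$. The section $f_1\cdots f_k$ of $\cO(\sum b_j)$ is nonzero on an affine open set $\cU\subset X$. Define a homomorphism $a\mapsto\varphi^a$ on $\Lambda$ by
\begin{equation}\label{eq:phi}
\varphi^{F^tm}=t^m,\qquad\varphi^{b_j}=1/f_j.
\end{equation}
Then $\dv\varphi^a=a$ on $\cU$, since this holds for the generators in \eqref{eq:phi}. Let $S^\Lambda=\C[u^a:a\in\Lambda\cap\N^n]$ be the Cartier part of the Cox ring, as in \cite{Kaj}.

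\begin{proposition}\label{prop:ci}
The map $u^a\mapsto\varphi^a$ induces an isomorphism
\[ S^\Lambda/\langle f_1^h-1,\dots,f_k^h-1\rangle\,\simeq\,\C[\cU]. \]
\end{proposition}

\begin{proof}
We have $S^\Lambda=\bigoplus_{l\in\Z^k}H^0(X,\cO(\sum l_jb_j))$. Localize this ring at $f_1^h\cdots f_k^h$, which does not change the quotient in the statement. The degree zero part of the localization is $\C[\cU]$. The $f_j^h$ are now homogeneous units whose degrees form a basis of $\Z^k$. Hence the localization is the Laurent polynomial ring over $\C[\cU]$ in $f_1^h,\dots,f_k^h$. A monomial $u^a$ of degree $l$ equals $\varphi^a\prod_j(f_j^h)^{l_j}$ in this ring. Setting $f_j^h=1$ gives the claim.
\end{proof}

If $\Sigma$ is smooth, then $\Lambda=\Z^n$ and we put $\varphi_i=\varphi^{D_i}$. By Proposition \ref{prop:ci}, the map $\varphi=(\varphi_1,\dots,\varphi_n)$ is a closed embedding of $\cU$ in $\C^n$, and its image $U$ has the prime ideal
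\begin{equation}\label{eq:ideal}
I(U)\,=\,\langle f_1^h-1,\dots,f_k^h-1\rangle,\qquad k=n-d.
\end{equation}
This proves \cite[Conjecture 3.11]{CT}. The next lemma applies to all positive charts, whether or not they come from this construction.

\begin{lemma}\label{lem:section}
Let $(s_1,\dots,s_n)$ be a section of $\pi$ over an open set $\cU$ containing all torus fixed points. Then $\prod_is_i^{\langle\rho_i,m\rangle}=t^m$ for $m\in\Z^d$, we have $\dv s_i=D_i$ on $\cU$, and $\Sigma$ is smooth.
\end{lemma}

\begin{proof}
Since $\pi$ maps $\{u_i=0\}$ into $D_i$, the function $s_i$ has no zeros outside $D_i$. The first identity expresses that we have a section over the torus. Taking orders along $D_i$ in it gives ${\rm ord}_{D_i}(s_i)=1$. Thus $D_i$ is Cartier near every fixed point. Its non-Cartier locus is closed and invariant, hence empty. So $\Sigma$ is smooth by \cite[Proposition 4.2.6]{CLS}.
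\end{proof}

To prove inequalities by induction over faces, we need a condition which is stronger than nonnegativity. Let $Y$ be a normal toric variety with character lattice $M$, and let $z\in Y_{\geq0}$. Write $\cO_z$ for the ring of real rational functions on $Y$ which are regular at $z$. The \emph{boundary ideal} in $\cO_z$ is the vanishing ideal of the complement of the torus.

\begin{definition}
A function $G\in\cO_z$ is \emph{subtraction-free at $z$} if it is a finite, possibly empty, sum $\sum\gamma_mt^m$, where $t^m\in\cO_z$ are characters, $\gamma_m\in\cO_z$ and $\gamma_m(z)>0$. It is \emph{locally subtraction-free} if this holds at every $z\in Y_{\geq0}$.
\end{definition}

These conditions are preserved by sums and products. An expression which is subtraction-free at $z$ remains so at nearby nonnegative points.

Suppose that $z$ lies in the orbit $O$ of the cone $\nu$. Split $\nu^\vee\cap M=(\nu^\perp\cap M)\oplus S$, where the monoid $S$ has no nontrivial units. Completing along $O$ expands $G\in\cO_z$ as a formal series $\sum_{\mu\in S}G_\mu t^\mu$, whose coefficients are functions on $O$ regular at $z$. Let $\Min_z(G)$ be the finite set of elements of $\{\mu:G_\mu\neq0\}$ which are minimal for divisibility. Let $\fM_z(G)\subseteq\cO_z$ be the ideal generated by the corresponding characters.

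\begin{lemma}\label{lem:local}
Let $G\in\cO_z$.
\begin{enumerate}
\item[(a)] We have $G=\sum_{\mu\in\Min_z(G)}\gamma_\mu t^\mu$ with $\gamma_\mu\in\cO_z$ and $\gamma_\mu(z)=G_\mu(z)$. Among the ideals generated by characters, $\fM_z(G)$ is the smallest one containing $G$.
\item[(b)] $G$ is subtraction-free at $z$ if and only if $G_\mu(z)>0$ for all $\mu\in\Min_z(G)$. The characters in any subtraction-free expression for $G$ generate $\fM_z(G)$.
\item[(c)] If $Y'$ is the orbit closure through $z$ corresponding to a face $S'$ of $S$, then $\Min_z(G|_{Y'})=\Min_z(G)\cap S'$.
\item[(d)] Suppose that the restriction of $G$ to each invariant prime divisor through $z$ is subtraction-free at $z$. Then $G=G'+G''$, where $G'$ is subtraction-free at $z$ and $G''$ lies in the boundary ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $G$ lies in $\fM_z(G)$ modulo every power of the ideal of $O$. By Krull's intersection theorem it lies in $\fM_z(G)$. For minimal $\mu$, comparing coefficients of $t^\mu$ gives $\gamma_\mu|_O=G_\mu$. If $G$ lies in an ideal generated by characters, then each term of its series is divisible by one of them.

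(b) One direction follows from (a). Conversely, take a subtraction-free expression. Characters in $\nu^\perp$ are positive at $z$, so we can absorb them into the coefficients. Next, merge each term into a term whose character divides it and is minimal among those present. The coefficients stay positive at $z$, and the remaining exponents are pairwise incomparable. These exponents form $\Min_z(G)$, and their coefficients take the values $G_\mu(z)$ at $z$.

(c) Restriction deletes the terms outside $S'$, and all divisors of an element of $S'$ lie in $S'$.

(d) By (b) and (c), we have $G_\mu(z)>0$ for each $\mu\in\Min_z(G)$ on a facet of $S$. The corresponding terms in (a) form $G'$. The other terms lie in the boundary ideal.
\end{proof}

\section{Constructing binary charts}\label{sec:construct}

Suppose that the support of an effective divisor $a$ misses $X_\tau$. The requirement $\varphi^a=1$ on $X_\tau$ is a multiplicative relation among the face polynomials of $f_1,\dots,f_k$. To satisfy all these relations, we build the face polynomials first, starting from the vertices. We do so for a whole open cone of divisors at once, and we allow that cone to shrink.

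Let $E_\tau=\{a\in\Lambda\cap\N^n:a_i=0\text{ for }i\in\tau\}$. This finitely generated monoid consists of the effective divisors in $\Lambda$ whose support does not contain $X_\tau$.

\begin{definition}
Let $\mathcal T\subseteq\Sigma$ contain $\Sigma(d)$ and be closed under passing to larger cones. A \emph{face system} on $\mathcal T$ consists of a nonempty open convex cone $C\subset\Lambda_\R$ of ample divisors and homomorphisms $\Phi_\tau:\Lambda\to\Q(t)^*$, $\tau\in\mathcal T$. Writing $C_\tau=C+\R\Lambda_\tau$, we require the following.
\begin{enumerate}
\item[(A)] $\Phi_\tau(a)=t^{v_\sigma(a)}$ for $a\in\Lambda_\tau$ and $\sigma\supseteq\tau$.
\item[(B)] For $a\in C_\tau\cap\Lambda$, $\Phi_\tau(a)$ is a Laurent polynomial with nonnegative coefficients and Newton polytope $P_a^\tau$. For $\nu\supseteq\tau$, its terms on the face $P_a^\nu$ sum to $\Phi_\nu(a)$.
\item[(C)] For $a\in E_\tau$, the function $1-1/\Phi_\tau(a)$ is locally subtraction-free on $X_\tau$.
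\item[(D)] If $\Sigma$ is smooth and $D_i\in E_\tau$ meets $X_\tau$, then $\fM_z(1-1/\Phi_\tau(D_i))$ contains the boundary ideal of $X_\tau$ at each $z\in(X_\tau)_{\geq0}$.
\end{enumerate}
\end{definition}

Conditions (A) and (B) give meaning to (C) and (D). Indeed, for $a\in C_\tau\cap\Lambda$, the polynomial $t^{-v_\sigma(a)}\Phi_\tau(a)$ is regular on the affine chart of $X_\tau$ indexed by $\sigma$. It has nonnegative coefficients and constant term $1$. For $\tau\subseteq\nu\subseteq\sigma$, it restricts to $t^{-v_\sigma(a)}\Phi_\nu(a)$ on $X_\nu$. Since $C_\tau\cap\Lambda$ generates $\Lambda$, for every $a\in\Lambda$ the function $t^{-v_\sigma(a)}\Phi_\tau(a)$ is regular and positive at the nonnegative points of this chart, and it restricts in the same way. If $a\in E_\tau$, then $-v_\sigma(a)\in\sigma^\vee\cap\tau^\perp$. So $1/\Phi_\tau(a)$ is a locally subtraction-free function on $X_\tau$, and
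\begin{equation}\label{eq:restrict}
\frac1{\Phi_\tau(a)}\Big|_{X_\nu}\,=\,\begin{cases}1/\Phi_\nu(a)&\text{if }a\in E_\nu,\\0&\text{otherwise.}\end{cases}
\end{equation}
If the support of $a$ misses $X_\tau$, then $v_\sigma(a)=0$ for all $\sigma\supseteq\tau$, and (A) gives $\Phi_\tau(a)=1$. This is the binary property.

We now describe how to add a cone. Fix a face system on $\mathcal T$ and a cone $\tau\notin\mathcal T$ such that all strictly larger cones lie in $\mathcal T$. A \emph{filling} of $b\in C_\tau\cap\Lambda$ is a Laurent polynomial with nonnegative rational coefficients and Newton polytope $P_b^\tau$, whose terms on each proper face $P_b^\nu$ sum to $\Phi_\nu(b)$. Since $C_\tau\subseteq C_\nu$, condition (B) shows that these prescriptions agree on intersections of faces. Hence fillings exist. Their vertex coefficients are $1$, and their relative interior coefficients are free. A product of fillings is a filling of the sum of the divisors.

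\begin{lemma}\label{lem:fill}
There are $b_1,\dots,b_r\in C_\tau\cap\Lambda$ which map to a basis of $\Lambda/\Lambda_\tau$. For any such basis and any fillings $f_j$ of $b_j$, define $\Phi_\tau$ by {\rm(A)} and $\Phi_\tau(b_j)=f_j$. Then {\rm(B)} holds after shrinking $C$.
\end{lemma}

\begin{proof}
Choose a primitive vector in the image of $C_\tau$, extend it to a basis, and add a large multiple of it to the other basis vectors. Any lifts to $\Lambda$ lie in $C_\tau$. Now replace $C$ by its intersection with $\sum_j\R_{>0}b_j+\R\Lambda_\tau$. This intersection is open, and it is nonempty because $\sum b_j\in C+\R\Lambda_\tau$. A lattice point $a$ of the new $C_\tau$ is $a'+\sum l_jb_j$, with $a'\in\Lambda_\tau$ and $l_j\in\Z_{>0}$. Then $\Phi_\tau(a)=t^{v_\sigma(a')}\prod f_j^{l_j}$ is a filling of $a$.
\end{proof}

Arbitrary fillings thus produce binary charts. Condition (C) requires a more careful choice.

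\begin{example}
For $\PP^1\times\PP^1$, take $f_1=(1+t_1)(1+t_2)$ and $f_2=(1+t_1)^2(1+t_2)^3+c\,t_1t_2(1+t_2)$ with $c\geq0$. With $w=1+c\,t_1t_2/f_1^2$, formula \eqref{eq:phi} gives
\[ \varphi\,=\,\Big(\frac{t_1w}{1+t_1},\ \frac{t_2}{(1+t_2)w},\ \frac{w}{1+t_1},\ \frac1{(1+t_2)w}\Big). \]
Since $w=1$ on the toric boundary, the binary property holds for every $c$. However, $\varphi_1(1,1)>1$ when $c>16$.
\end{example}

\begin{proposition}\label{prop:step}
The basis and the fillings in Lemma \ref{lem:fill} can be chosen so that $f_1,\dots,f_r$ are pairwise coprime and $\Phi_\tau$ extends the face system to $\mathcal T\cup\{\tau\}$.
\end{proposition}

\begin{proof}
Write $Y=X_\tau$. It has positive dimension, so $r\geq1$. By the identity $1-AB=(1-A)+A(1-B)$, it suffices to check (C) on a finite set of generators of $E_\tau$. In the smooth case we take the generators $D_i$, $i\notin\tau$. There is nothing to check for generators whose support misses $Y$. Let $\mathcal G$ be the set of remaining generators. Each of them restricts to a nonzero effective divisor on $Y$.

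\smallskip\noindent\emph{The case $r=1$.}
Take any filling $f_1$ of $b_1$. Each $a\in\mathcal G$ is congruent to $lb_1$ modulo $\Lambda_\tau$, with $l\geq1$. Then $1/\Phi_\tau(a)=t^m/f_1^l$, where $m=lv_\sigma(b_1)-v_\sigma(a)$ for every $\sigma\supseteq\tau$. As $-v_\sigma(a)\in\sigma^\vee\cap\tau^\perp$, the point $m$ lies in $lP_{b_1}^\tau$. If $m$ is a vertex, then $f_1^l-t^m$ has nonnegative coefficients, and (C) follows. Otherwise $m=\sum\alpha_vv$ is a convex combination of the vertices with all $\alpha_v<1$. For positive $t$, the inequality of arithmetic and geometric means gives
\[ t^m\,\leq\,\sum\alpha_vt^v\,\leq\,(\max\alpha_v)\,f_1^l. \]
So $1-t^m/f_1^l$ is strictly positive on $Y_{\geq0}$, and (C) holds again.

If $\Sigma$ is smooth, then $\Lambda\to\Pic(Y)$ is onto. Hence $Y$ is a projective space and $P_{b_1}^\tau$ is a unimodular simplex. The functions $1/\Phi_\tau(D_j)$, $D_j\in\mathcal G$, sum to $1$, and their product generates the boundary ideal. This gives (D) by Lemma \ref{lem:local}(b).

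\smallskip
From now on let $r\geq2$. We start from arbitrary fillings and correct them in four steps.

\smallskip\noindent\emph{Step 1: a criterion for {\rm(C)} and {\rm(D)}.}
On the chart of $Y$ indexed by $\sigma$, the ideal of the boundary is generated by finitely many $t^\mu$, with $\mu$ in the relative interior of $\sigma^\vee\cap\tau^\perp$. After adding a large multiple of $b_2$ to $b_1$, all points $v_\sigma(b_1)+\mu$ belong to the set $\mathcal I$ of relative interior lattice points of $P_{b_1}^\tau$. Choose fillings $g_j$ of $b_j$, and let $\Psi$ be the resulting homomorphism from Lemma \ref{lem:fill}. The functions $t^m/g_1$, $m\in\mathcal I$, generate the boundary ideal at every point of $Y_{\geq0}$.

For $a\in\mathcal G$, put $G_a=1-1/\Psi(a)$. By \eqref{eq:restrict} and condition (C) for larger cones, Lemma \ref{lem:local}(d) applies to $G_a$. Near each point of $Y_{\geq0}$ we obtain
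\[ G_a\,=\,G'+\sum_{m\in\mathcal I}\gamma_m\,t^m/g_1, \]
with $G'$ subtraction-free and $\gamma_m$ regular. By compactness, there is a constant $K>0$ such that at every $z\in Y_{\geq0}$ and for every $a\in\mathcal G$ we have such an expression with $|\gamma_m(z)|\leq K$.

Choose integers $q_m\geq1$ such that $q=\sum_{m\in\mathcal I}q_mt^m$ is coprime to $g_1\cdots g_r$ in the Laurent polynomial ring. This is possible because divisibility by a given irreducible polynomial is a proper linear condition on the $q_m$. Put $\beta=q/g_1$. We claim that (C) and (D) hold as soon as, for each $a\in\mathcal G$,
\begin{equation}\label{eq:crit}
\Phi_\tau(a)=\Psi(a)(1+\xi_a\beta),\quad\text{with $\xi_a$ regular and greater than $K$ on }Y_{\geq0}.
\end{equation}
Indeed, in that case
\[ 1-\frac1{\Phi_\tau(a)}\,=\,\frac{G_a+\xi_a\beta}{1+\xi_a\beta}\,=\,\frac1{1+\xi_a\beta}\Big(G'+\sum_{m\in\mathcal I}(\gamma_m+\xi_aq_m)\frac{t^m}{g_1}\Big). \]
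This expression is subtraction-free at $z$, and it involves a full set of generators of the boundary ideal. The claim follows from Lemma \ref{lem:local}(b).

\smallskip\noindent\emph{Step 2: a solution with fractional exponents.}
Let $\lambda(a)\in\Q$ be the degree of $a|_Y$ with respect to the ample class $b_1|_Y$, normalized by $\lambda(b_1)=1$. This linear function vanishes on $\Lambda_\tau$. It is positive on each $b_j$ and on $\mathcal G$. Let $\beta_0$ be the maximum of $\beta$ on $Y_{\geq0}$. Fix a positive integer $\kappa$ so large that
\begin{equation}\label{eq:kappa}
\frac{(1+\kappa s)^{\lambda(a)}-1}{s}\,>\,K\qquad\text{for all }s\in[0,\beta_0]\text{ and }a\in\mathcal G,
\end{equation}
where the left side is extended continuously to $s=0$. Such a $\kappa$ exists. If $\lambda(a)\geq1$, the left side is at least $\lambda(a)\kappa$. If $\lambda(a)<1$, it is decreasing in $s$, and its value at $\beta_0$ tends to infinity with $\kappa$. Thus $a\mapsto\Psi(a)(1+\kappa\beta)^{\lambda(a)}$ satisfies the inequality in \eqref{eq:crit}. It remains to approximate this homomorphism using fillings.

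\smallskip\noindent\emph{Step 3: truncating the binomial series.}
Put $f_1=g_1+\kappa q$ and $x=\kappa q/f_1$, so that $(1-x)^{-1}=1+\kappa\beta$. On $Y_{\geq0}$, the function $x$ takes values in an interval $[0,x_0]$ with $x_0<1$. For $N\geq1$ and $j\geq2$, let $T_j$ be the Taylor polynomial of degree $N$ of $(1-x)^{-\lambda(b_j)}$. It has constant term $1$ and positive rational coefficients. Hence
\[ f_j\,=\,g_j\,f_1^N\,T_j(\kappa q/f_1),\qquad j=2,\dots,r, \]
is a Laurent polynomial with nonnegative coefficients. It is a filling of $b_j+Nb_1$, because the summands containing a factor $q$ are supported in the relative interior of the polytope. Also, $f_1$ is a filling of $b_1$. Define $\Phi_\tau$ from these fillings and the basis $b_1,\,b_2+Nb_1,\dots,b_r+Nb_1$.

For $a\equiv\sum l_jb_j$ modulo $\Lambda_\tau$ we have
\[ \Phi_\tau(a)=\Psi(a)\,W_a(x),\qquad W_a(x)=(1-x)^{-l_1}\prod_{j\geq2}T_j(x)^{l_j}. \]
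The rational function $W_a$ has no pole on $[0,x_0]$, and $W_a(0)=1$. So $W_a(x)=1+\xi_a\beta$, where
\[ \xi_a\,=\,\frac{W_a(x)-1}{x}\cdot\frac{\kappa}{1+\kappa\beta} \]
is regular on $Y_{\geq0}$. As $N\to\infty$, $W_a$ converges to $(1-x)^{-\lambda(a)}$ uniformly on $[0,x_0]$, together with its first derivative. By the mean value theorem, $\xi_a$ converges uniformly to the left side of \eqref{eq:kappa} at $s=\beta$. Therefore \eqref{eq:crit} holds for large $N$.

\smallskip\noindent\emph{Step 4: coprimality.}
For $j\geq2$, pick a vertex $m_j$ of $P^\tau_{b_j+(N-1)b_1}$. Replace $f_j$ by the filling
\[ f_j+\varepsilon_jt^{m_j}q\,=\,f_j\cdot\big(1+\varepsilon_j\,\beta\,t^{m_j}g_1/f_j\big),\qquad\varepsilon_j\in\Q_{>0}. \]
Since $t^{m_j}g_1/f_j$ is regular on $Y_{\geq0}$, condition \eqref{eq:crit} persists for small $\varepsilon_j$. We have $f_j\equiv g_jg_1^N$ modulo $q$, so $f_j$ is coprime to $q$. A given irreducible polynomial thus divides $f_j+\varepsilon_jt^{m_j}q$ for at most one value of $\varepsilon_j$. Choosing $\varepsilon_2,\dots,\varepsilon_r$ in turn makes the fillings pairwise coprime.
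\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The ample cone and the maps $\Phi_\sigma(a)=t^{v_\sigma(a)}$ form a face system on $\Sigma(d)$. We add the other cones in order of decreasing dimension, using Proposition \ref{prop:step}. The last one is the zero cone, for which $\Lambda_0=F^t\Z^d$. That step gives ample divisors whose classes form a basis of $\Pic(X)$, with pairwise coprime fillings $f_1,\dots,f_k$. The homomorphism \eqref{eq:phi} is $\varphi^a=1/\Phi_0(a)$. The sections $f_j$ have no zeros on $X_{\geq0}$, so $X_{\geq0}\subset\cU$. Point 1 follows from Proposition \ref{prop:ci}. Point 2 holds because each $\varphi^a$ is a Laurent monomial in $t_1,\dots,t_d,f_1,\dots,f_k$.

For point 3, let $a$ be effective and let $z$ be a nonnegative point in the open orbit of $X_\tau$. We use \eqref{eq:restrict}. If the support of $a$ contains $X_\tau$, then $\varphi^a(z)=0$. If it misses $X_\tau$, then $\varphi^a=1$ on $X_\tau$. In the remaining case, $\varphi^a$ vanishes at some fixed point of $X_\tau$, so $1-\varphi^a$ restricts to a nonzero function on $X_\tau$. By (C), this restriction is subtraction-free at $z$. All characters of $X_\tau$ are positive at $z$, and hence $0<\varphi^a(z)<1$.
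\end{proof}

\begin{example}
Consider $\PP(1,2,1)$, with $F=\left(\begin{smallmatrix}1&0&-1\\0&1&-2\end{smallmatrix}\right)$, as in \cite[Example 3.15]{CT}. Every step has $r=1$, and one possible output is $f=1+t_1^2+t_2$. The effective Cartier divisors are generated by $2D_1$, $D_1+D_3$, $2D_3$ and $D_2$. The corresponding coordinates are $y=(t_1^2,t_1,1,t_2)/f$. They identify $\cU$ with the surface $y_1y_3=y_2^2$, $y_1+y_3+y_4=1$. Its nonnegative part is a curved triangle in $[0,1]^4$.
\end{example}

\section{Binary presentations}\label{sec:present}

In this section $\Sigma$ is smooth. Let $U=\varphi(\cU)\subset\C^n$ be the closed subvariety obtained from the proof of Theorem \ref{thm:all}. It avoids $Z(\Sigma)$ because $\varphi_i$ vanishes only on $D_i$. Moreover, $\pi\circ\varphi$ is the identity because $\varphi^{F^tm}=t^m$. Together with points 2 and 3 of Theorem \ref{thm:all}, this shows that $U$ is a binary positive chart. We identify $U$ with $\cU$. We first find polynomials of the form \eqref{eq:R} in its ideal, and then adjust them so that they generate it.

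\begin{proposition}\label{prop:pos}
There are $p_{i,\sigma}\in\R[u]$, strictly positive on $U_{\geq0}$, such that the polynomials \eqref{eq:R} vanish on $U$.
\end{proposition}

\begin{proof}
Fix $i$, and let $B\subset\R[U]$ be generated by the $u^{\hat\sigma}$ with $i\in\sigma$. At a point of $U$, the indices of the vanishing coordinates form a cone $\nu$, and these coordinates are part of a regular system of parameters. So $B$ is locally a squarefree monomial ideal, and hence radical. The point lies in $V(B)$ if and only if $\nu\cup\{i\}$ is not a cone, that is, $X_\nu\cap D_i=\emptyset$. At such points $u_i=1$. Therefore $1-u_i\in B$.

Let $z\in U_{\geq0}$ lie in the orbit of $\nu$. Near $z$, each $u_j$ is a character times a positive unit. Hence $\fM_z(1-u_i)\subseteq B\cO_z$ by Lemma \ref{lem:local}(a). We claim that equality holds. This is clear if $i\in\nu$, as $1-u_i$ is then a unit. Otherwise, take $\sigma\ni i$ and put $\tau=\nu\cap\sigma$. Up to a unit, $u^{\hat\sigma}$ is $\prod_{j\in\nu\setminus\tau}u_j$, which generates the boundary ideal of $X_\tau$ at $z$. By (D) and Lemma \ref{lem:local}(c), it is divisible by a character from $\Min_z(1-u_i)$. This proves the claim.

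So each character from $\Min_z(1-u_i)$ is one of the $u^{\hat\sigma}$, up to a positive unit. By (C) and Lemma \ref{lem:local}, we can write
\begin{equation}\label{eq:localsol}
1-u_i\,=\,\sum_{\sigma\ni i}\gamma_\sigma u^{\hat\sigma},\qquad\gamma_\sigma\in\cO_z,
\end{equation}
with $\gamma_\sigma(z)>0$ for one $\sigma$ per minimal character, and $\gamma_\sigma=0$ otherwise. Each remaining $u^{\hat\sigma}$ is a multiple of a minimal character. We add a small positive multiple of it and subtract the same amount from that minimal term. Then all $\gamma_\sigma(z)$ are positive.

Finally, let $p^0$ be a solution of \eqref{eq:localsol} over $\R[U]$, and let $s_1,\dots,s_l$ generate the syzygies of the $u^{\hat\sigma}$, $\sigma\ni i$, over $\R[U]$. They also generate the syzygies over $\cO_z$. Hence, for each $z\in U_{\geq0}$, some $c\in\R^l$ makes all entries of $p^0+\sum c_js_j$ positive at $z$, and therefore near $z$. This condition is convex in $c$. A partition of unity gives a continuous map $c:U_{\geq0}\to\R^l$ which satisfies it everywhere. Since $U_{\geq0}$ is compact, the Weierstrass theorem lets us take $c$ polynomial. The entries of $p^0+\sum c_js_j$ are the required $p_{i,\sigma}$.
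\end{proof}

Generic equations of this form may have finitely many extra solutions. We remove them by a birational substitution, which is an affine modification in the sense of \cite{KZ}.

\begin{proposition}\label{prop:generate}
Let $U$ be given by \eqref{eq:ideal}, with real $f_j$ and $k\geq2$. Suppose that real polynomials $R_i$ of the form \eqref{eq:R} vanish on $U$. After adding suitable real elements of $I=I(U)$ to the $p_{i,\sigma}$, the $R_i$ generate $I$.
\end{proposition}

\begin{proof}
Since $\dim U\leq n-2$, there is a nonzero real polynomial $h_0\in I$ which does not involve $u_1$. Put $h=u_2\cdots u_n\,h_0$. Replace $p_{i,\sigma}$ by $p_{i,\sigma}+\sum_j\theta_{i,\sigma,j}(f_j^h-1)$, with constants $\theta$. We study the resulting equations on each stratum $\{u\in\C^n:u_i=0\Leftrightarrow i\in\tau\}$, where $\tau\subseteq\{1,\dots,n\}$.

Let $L$ be the set of $i$ such that $\tau\cup\{i\}$ is a cone. For $i\notin L$ we have $R_i=u_i-1$ on the stratum. For $i\in L$, some $u^{\hat\sigma}$ with $i\in\sigma$ is nowhere zero on it. If $\tau$ is not a cone, then $L=\emptyset$ and the stratum contains no solutions. So let $\tau$ be a cone. Then $\tau\subseteq L$.

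\smallskip\noindent\emph{Points outside $U$.}
The equations with $i\notin L$ define a subset of the stratum of dimension $|L|-|\tau|$. At a point of this subset outside $U$, the other equations impose $|L|$ independent affine conditions on $\theta$. We count dimensions in the incidence variety of pairs $(u,\theta)$. For generic $\theta$, there are no solutions outside $U$ when $\tau\neq\emptyset$. When $\tau=\emptyset$, they form a finite set $\Gamma$. The same count on the hypersurface $h=0$ shows that $h$ has no zeros on $\Gamma$.

\smallskip\noindent\emph{Points of $U$.}
The torus in Cox's quotient construction has Lie algebra $\ker F\subset\C^n$, and it preserves the strata. At $z\in U$, the derivative of $f_j^h-1$ along $w\in\ker F$ is $\langle b_j,w\rangle$. These linear forms are a basis of $(\ker F)^*$. So differentiation along the orbit identifies $I/\mathfrak m_zI$ with $(\ker F)^*$, where $\mathfrak m_z$ is the maximal ideal of $z$.

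For $i\notin L$, the class of $R_i$ is the coordinate $w_i$. These coordinates are independent on $\ker F$, because $L$ contains a maximal cone. The quotient by their span has dimension $k-(n-|L|)=|L|-d$. The classes of the other $|L|$ polynomials depend on $\theta$ through a surjective affine map. They fail to span the quotient only in codimension at least $d+1$. Since $\dim U=d$, for generic $\theta$ the $R_i$ span $I/\mathfrak m_zI$ at every $z\in U$.

\smallskip
Fix a real $\theta$ which is generic in both senses. By Nakayama's lemma, the $R_i$ generate $I$ near $U$. Hence $\langle R_1,\dots,R_n\rangle=I\cdot J$, where $J$ is comaximal with $I$ and $V(J)=\Gamma\subset(\C^*)^n$. Put
\[ \omega=\prod_{z\in\Gamma}\Big(1-\frac{h}{h(z)}\Big),\qquad\psi(u)=(u_1\,\omega(u_2,\dots,u_n),\,u_2,\dots,u_n). \]
The polynomial $\omega$ is real because $\Gamma$ is stable under conjugation. For every polynomial $G$, the difference $G\circ\psi-G$ is divisible by $u_1h=u_1\cdots u_nh_0$. So $R_i\circ\psi$ is again of the form \eqref{eq:R}, with one $p_{i,\sigma}$ changed by a real element of $I$.

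The pulled back ideal $\psi^*I$ contains $h_0\circ\psi=h_0$, and $\psi$ is the identity modulo $h_0\in I$. Thus $\psi^*I=I$. Next, suppose that $\psi(u)\in\Gamma$. Then $u$ has the same last $n-1$ coordinates as a point of $\Gamma$, so $\omega(u)=0$. The first coordinate of $\psi(u)$ then vanishes, contradicting $\Gamma\subset(\C^*)^n$. Hence $\psi^*J$ is the unit ideal, and the polynomials $R_i\circ\psi$ generate $\psi^*I\cdot\psi^*J=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k=1$, then $X=\PP^d$ and $U$ is the hyperplane $\sum u_j=1$. We take all $p_{i,\sigma}=1$. If $k\geq2$, Propositions \ref{prop:pos} and \ref{prop:generate} give the generators \eqref{eq:R}. Each $u^{\hat\sigma}$ with $i\in\sigma$ is divisible by $\prod_{j\nsim i}u_j$. This gives \eqref{eq:gen}, with $p_i\geq0$ on $U_{\geq0}$.

Suppose that $\Sigma$ is flag, and let $z\in U_{\geq0}$. The index $i$ and the indices $j$ with $z_j=0$ and $D_i\cap D_j\neq\emptyset$ pairwise span cones. They therefore lie in a maximal cone $\sigma$, and the corresponding summand of $p_i$ is positive at $z$. Point 2 follows from point 3 of Theorem \ref{thm:all}.
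\end{proof}

\begin{remark}
Modulo $I(U)$, each $p_{i,\sigma}$ equals a polynomial with nonnegative coefficients. To see this, write $f=f_1\cdots f_k=\sum c_mt^m$. By the case $r=1$ of Proposition \ref{prop:step}, each edge polynomial of $f$ is a monomial times a power of a primitive binomial. So the support of $f$ contains all lattice points on the edges. As $\Sigma$ is smooth, the functions $y_m=c_mt^m/f$ with $c_m>0$ embed $\cU$ as a closed subvariety of $\{\sum y_m=1\}$, meeting the standard simplex exactly in $X_{\geq0}$. Express $p_{i,\sigma}$ in the $y_m$, and add a large multiple of the sum of squares of real equations for $\cU$. The result is positive on the simplex. By P\'olya's theorem \cite{Polya}, it agrees on $\{\sum y_m=1\}$ with a form with nonnegative coefficients. Finally, each $y_m$ is a positive multiple of a monomial in $u$. We do not claim that the $R_i$ built from these particular representatives generate $I(U)$.
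\end{remark}

\section{Monomial equations}\label{sec:monomial}

Suppose that a positive chart satisfies \eqref{eq:gen}, and that each $p_i$ is a constant times a monomial. The second term of the $i$-th equation equals $1$ on $D_i$. So it involves only variables $u_j$ with $j\nsim i$, and its coefficient is $1$. Thus \eqref{eq:mon} is the general monomial case of \eqref{eq:gen}. We shall construct a fan in which a surface and a curve force different values of one exponent.

Let $\Sigma$ be smooth and flag. A \emph{monomial system} on $X$ is a tuple of rational functions $u_i$ satisfying \eqref{eq:mon} and $\prod_iu_i^{\langle\rho_i,m\rangle}=t^m$, such that $\dv u_i=D_i$ on an open set containing all fixed points. By Lemma \ref{lem:section}, every positive chart which satisfies \eqref{eq:mon} gives a monomial system.

Monomial systems restrict to orbit closures. Indeed, if $\tau\cup\{j\}$ is not a cone, then $j\nsim i$ for some $i\in\tau$, and so $u_j=1$ on $X_\tau$. The $u_j$ indexed by the link of $\tau$ therefore form a monomial system on $X_\tau$, with the same exponents. We start with curves, for which the answer is known \cite[Section 2]{Lam}.

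\begin{lemma}\label{lem:wall}
If $\tau\cup\{i\}$ and $\tau\cup\{j\}$ are distinct maximal cones, then $c_{ij}=c_{ji}=1$.
\end{lemma}

\begin{proof}
On the curve $X_\tau$, the nonconstant function $y=u_j$ satisfies $1-y=(1-y^{c_{ij}})^{c_{ji}}$. Comparing degrees gives the claim.
\end{proof}

\begin{lemma}\label{lem:hex}
Let $\ell=10^4$, and consider the smooth complete fan in $\R^2$ with ray matrix
\[ F=\begin{pmatrix}1&0&-1&-2&-1&0\\ \ell&1&1&1&0&-1\end{pmatrix}. \]
Every monomial system on its toric surface has $c_{14}=2$.
\end{lemma}

\begin{proof}
We read indices modulo $6$ and put $\alpha_i=c_{i,i+3}$. By Lemma \ref{lem:wall}, the equations are
\[ 1-u_i\,=\,u_{i+2}\,u_{i+3}^{\alpha_i}\,u_{i-2}. \]
We first bound the exponents. On $D_i$, put $y=u_{i-1}$, so that $u_{i+1}=1-y$. For $j=i+2$ and $j=i-2$, the function $(1-u_j)/u_i$ restricts on $D_i$ to $y^{\alpha_{i+2}}$ and $(1-y)^{\alpha_{i-2}}$ respectively. For $j=i+3$ it restricts to $y(1-y)$ or to $0$. Expanding the $i$-th equation to first order along $D_i$ gives
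\[ 1\,=\,y^{\alpha_{i+2}}+(1-y)^{\alpha_{i-2}}+\delta\,y(1-y),\qquad\delta\in\{0,\alpha_i\}. \]
If one of the two exponents is some $\alpha\geq4$, then the top degree terms force the other to be $\alpha$ as well. The coefficient of $y^{\alpha-1}$ is then $\pm\alpha$, a contradiction. Hence all $\alpha_i\leq3$.

The map $u$ is birational onto a surface $V\subset\C^6$, and it sends $D_1\cap D_2$ to $(0,0,1,1,1,1)$. At this point, the Jacobian matrix of the equations $i=3,\dots,6$ with respect to $u_3,\dots,u_6$ is the identity. So $V$ is an irreducible component of the zero set of four polynomials of degree at most $5$, and $\deg V\leq5^4$.

The rows of $F$ give $t_1=u_1/(u_3u_4^2u_5)$ and $t_2=u_1^\ell s$, where $s=u_2u_3u_4/u_6$. Let $\deg_{t_2}$ denote the degree of a rational function of $t_2$ over $\C(t_1)$. Fixing generic values of $t_1$ and $s$ amounts to cutting $V$ with a quartic and a cubic. B\'ezout's inequality gives $\deg_{t_2}s\leq5^4\cdot4\cdot3=7500$. Hence $\ell\cdot\deg_{t_2}u_1\leq7501$, and so $u_1\in\C(t_1)$.

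Now $t_1$ has a simple pole along $D_3$ and a double pole along $D_4$. The order of $1-u_1\in\C(t_1)$ along $D_4$ is therefore twice its order along $D_3$. That is, $c_{14}=2c_{13}=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
We use two standard facts. Star subdivisions preserve projectivity, and every fan has a smooth refinement by star subdivisions which keeps all of its smooth cones \cite[Proposition 11.1.6 and Theorem 11.1.9]{CLS}.

On the surface of Lemma \ref{lem:hex}, choose an ample divisor $\sum a_iD_i$ with $a_1\equiv0$ and $a_4\equiv1$ modulo $2\ell+1$. For instance, add $D_4$ to $2\ell+1$ times a sufficiently ample divisor. The pyramid with base $P_a\times\{0\}$ and apex $(0,0,1)$ has the inner facet normals
\[ \tilde\rho_0=(0,0,1),\qquad\tilde\rho_i=(\rho_i,-a_i),\quad i=1,\dots,6. \]
Its normal fan has six smooth maximal cones $\{0,i,i+1\}$, where $i+1$ is read cyclically in $\{1,\dots,6\}$, and one hexagonal cone. The star subdivision at $\tilde\rho_1$ triangulates the hexagonal cone and creates the cone $\{1,4\}$. That cone is smooth, since $(\tilde\rho_1\ \tilde\rho_4)$ has the coprime minors $2\ell+1$ and $-(2a_1+a_4)$. Pass to a smooth projective refinement which keeps these seven smooth cones.

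Star subdivide a maximal cone containing $\{1,4\}$ at the sum of its generators, and label the new ray $7$. Then do the same to the cone $\{1,4\}$, and label the new ray $8$. The resulting smooth projective fan $\Sigma'$ contains the cones
\[ \{0,i,i+1\}\quad(i=1,\dots,6),\qquad\{1,7,8\},\qquad\{4,7,8\}. \]
Let $\Delta$ be the subcomplex formed by these eight cones, their faces, and all rays of $\Sigma'$. It is flag: the only cliques with more than two vertices in its graph are the eight listed triples.

Now star subdivide every cone of $\Sigma'$ outside $\Delta$ at the sum of its generators, in order of decreasing dimension. This gives a smooth projective fan $\Sigma$ containing $\Delta$. Its cones are spanned by a cone $\tau\in\Delta$ and the new rays of a chain of cones outside $\Delta$ which contain $\tau$. In any clique of $\Sigma$, the old rays form a clique of $\Delta$, and hence a cone $\tau\in\Delta$. The new rays come from a chain of cones containing $\tau$. So $\Sigma$ is flag.

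Suppose that $X_\Sigma$ has a monomial system. The divisor $D_0$ is the surface of Lemma \ref{lem:hex}, so $c_{14}=2$. But Lemma \ref{lem:wall}, applied to $\tau=\{7,8\}$, gives $c_{14}=1$. This contradiction settles $d=3$. For $d>3$, take $X_\Sigma\times(\PP^1)^{d-3}$. Its fan is flag, and it has $X_\Sigma$ as an orbit closure.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ACGK} M.~Akhtar, T.~Coates, S.~Galkin and A.~Kasprzyk. Minkowski polynomials and mutations. \emph{SIGMA} 8 (2012), 094.

\bibitem{AFPST} N.~Arkani-Hamed, H.~Frost, P.-G.~Plamondon, G.~Salvatori and H.~Thomas. Configuration spaces of finite representation type algebras. arXiv:2512.24870.

\bibitem{AHL} N.~Arkani-Hamed, S.~He and T.~Lam. Stringy canonical forms. \emph{JHEP} (2021). arXiv:1912.08707.

\bibitem{AHLcluster} N.~Arkani-Hamed, S.~He and T.~Lam. Cluster configuration spaces of finite type. \emph{SIGMA} 17 (2021), 092.

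\bibitem{AHLT} N.~Arkani-Hamed, S.~He, T.~Lam and H.~Thomas. Binary geometries, generalized particles and strings, and cluster algebras. \emph{Phys. Rev. D} 107 (2023). arXiv:1912.11764.

\bibitem{BG} L.~Bossinger and \"O.~G\"urdo\u{g}an. A combinatorial interpolation between the hypercube and the associahedron. arXiv:2609.38456.

\bibitem{BTT} L.~Bossinger, M.~L.~Telek and H.~Tillmann-Morris. Binary geometries from pellytopes. arXiv:2410.08002.

\bibitem{Brown} F.~Brown. Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 371--489.

\bibitem{CT} V.~Calvo Cortes and S.~Telen. Positive charts of toric varieties. arXiv preprint, February 2026.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck. \emph{Toric Varieties}. Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem{Pezzo} N.~Early, A.~Geiger, M.~Panizzut, B.~Sturmfels and C.~H.~Yun. Positive del Pezzo geometry. arXiv:2306.13604.

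\bibitem{HLRZ} S.~He, Z.~Li, P.~Raman and C.~Zhang. Stringy canonical forms and binary geometries from associahedra, cyclohedra and generalized permutohedra. \emph{JHEP} (2020). arXiv:2005.07395.

\bibitem{Kaj} T.~Kajiwara. The functor of a toric variety with enough invariant effective Cartier divisors. \emph{Tohoku Math. J.} 50 (1998), 139--157.

\bibitem{KZ} S.~Kaliman and M.~Zaidenberg. Affine modifications and affine hypersurfaces with a very transitive automorphism group. \emph{Transform. Groups} 4 (1999), 53--95.

\bibitem{Lam} T.~Lam. Moduli spaces in positive geometry. arXiv:2405.17332.

\bibitem{Polya} G.~P\'olya. \"Uber positive Darstellung von Polynomen. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 73 (1928), 141--145.

\end{thebibliography}}

\end{document}
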